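\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\newtheorem{Normalization}{Normalization}
\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\DD{\mathbb{D}}
\title{Rational approximation of Fabry series and the natural boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We study rational approximation of lacunary series $\sum a_kz^{n_k}$ with radius of convergence one and $n_{k+1}-n_k\to\infty$. Although the unit circle is a natural boundary, we show that the approximation can be faster than geometric. There are such series in Gonchar's class $R^0$, and their Hankel determinants satisfy $|H_n|^{1/n^2}\to0$. Thus P\'olya's determinant criterion for non-continuability does not cover Fabry's gap theorem.

When the exponents beyond $n$ have a common divisor $m(n)\to\infty$, and $\gamma=\liminf m(n)/\log\log n$ is finite, we find the best possible rate on the disk $|z|\le r$. It equals $r^2e^{-2/\gamma}$. Membership in $R^0$ is possible exactly when $\gamma=0$.

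For the series we construct when $\gamma=0$, the diagonal Pad\'e approximants converge in measure in the whole plane. Along almost every ray the limit is a quasianalytic continuation through the natural boundary.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Two classical criteria show that a power series $f=\sum c_nz^n$ with radius of convergence one has the unit circle as a natural boundary. The first is Fabry's gap theorem (see \cite{Bieberbach}): it suffices that the exponents $n_k$ of the nonzero terms satisfy $n_k/k\to\infty$. We call such an $f$ a {\em Fabry series}. The second is due to P\'olya \cite{Polya}. Let
\[
H_n=\det(c_{i+j})_{0\le i,j<n},\qquad h(f)=\limsup_{n\to\infty}|H_n|^{1/n^2}.
\]
Then $h(f)\le1$, with strict inequality if $f$ continues across some point of the circle. P\'olya's criterion is a basic tool in the arithmetic theory of power series (see \cite{BGNS}) and in the theory of continued fractions (see \cite{Gonchar06}).

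For many Fabry series the second criterion contains the first. If the coefficients are integers, then $|H_n|\ge1$ infinitely often, by Kronecker's theorem. If $n_{k+1}>2n_k$, then $|H_{n_k+1}|=|c_{n_k}|^{n_k+1}$. In both cases $h(f)=1$.

The size of $h(f)$ is tied to rational approximation. Gonchar \cite{Gonchar72} introduced the class $R^0$ of germs that rational functions approximate faster than geometrically. These germs have $h(f)=0$. They are single valued in their domain of existence, and their Pad\'e approximants converge in measure there \cite{Gonchar72}, \cite{Gonchar73}. Sadullaev \cite{Sadullaev} characterized $R^0$ by Taylor coefficients.

A function in $R^0$ can have a natural boundary. The standard examples are Borel series $\sum A_k/(z-z_k)$ with very small residues. For such series Pad\'e approximants cross the boundary \cite{GN}; for related results on finely holomorphic continuation see \cite{SI}. Lacunary series, by contrast, are the usual examples of functions with no generalized continuation; see \cite{RS} and \cite{Aleksandrov}.

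This leaves two questions, to which we know of no published answer. Does every Fabry series satisfy $h(f)=1$? Is it at least true that no Fabry series belongs to $R^0$?

We show that the answer to both is negative, even when $n_{k+1}-n_k\to\infty$. The counterexamples lie in the most elementary class of non-continuable series, the one containing $\sum z^{2^k}$ and $\sum z^{k!}$, in which the exponents beyond $n$ have a common divisor $m(n)\to\infty$. Within this class we determine exactly when $R^0$ can be reached. The threshold is $m(n)\asymp\log\log n$, and at the threshold we find the optimal rate of approximation. Below it, Pad\'e approximants can continue a Fabry series beyond its natural boundary.

The construction uses Mittag-Leffler's function $\sum w^l/\Gamma(1+\alpha l)$ with small $\alpha$. Its early coefficients are close to those of $1/(1-w)$, yet it is entire. Its Laplace-type integral representation shows that it is very close to a rational function with one pole, of order $d$, at $w=d^{\alpha}$. As $d$ grows, this pole drifts slowly to infinity. A ring of apparent poles near the unit circle can therefore be removed at little cost, and replaced by a ring with more symmetry.

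\section{Results}

\subsection{Results under general assumptions}

\subsubsection{The optimal rate}
We consider series
\begin{equation}\label{class}
f(z)=\sum_{n\ge0}c_nz^n,\qquad c_n=0\ \text{ if } n\ge1 \text{ and } m(n)\nmid n .
\end{equation}

\begin{Assumption}\label{A1}
The function $m:\NN\to\NN$ tends to infinity, and $m(n)$ divides $m(n+1)$ for all $n$.
\end{Assumption}

\begin{Normalization}
The radius of convergence of \eqref{class} is one.
\end{Normalization}

We denote the set of these series by $\mathcal W_m$. Any two exponents $1\le n<n'$ are multiples of $m(n)$, so $n'-n\ge m(n)$. Hence every $f\in\mathcal W_m$ is a Fabry series.

\medskip
\noindent{\bf Notation.} We write $\|g\|_r=\max_{|z|=r}|g(z)|$. A rational function has degree at most $n$ if its numerator and denominator do. Let $\rho_n(f,r)$ be the infimum of $\|f-R\|_r$ over all such $R$ with no poles in $|z|\le r$. Put
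\[
\rho(f,r)=\limsup_{n\to\infty}\rho_n(f,r)^{1/n},\qquad
\gamma=\liminf_{n\to\infty}\frac{m(n)}{\log\log n}\in[0,\infty].
\]
By definition, $f\in R^0$ if $\rho(f,r)=0$ for some $r>0$. We read $e^{-1/\gamma}$ as $0$ if $\gamma=0$ and as $1$ if $\gamma=\infty$.

\begin{Theorem}\label{T1}
Let $m$ satisfy Assumption \ref{A1}.

(i) For every $f\in\mathcal W_m$ and every $r\in(0,1)$,
\begin{equation}\label{rate}
\rho(f,r)\ge r^2e^{-2/\gamma}.
\end{equation}

(ii) If $\gamma<\infty$, there is an $f\in\mathcal W_m$ with nonnegative coefficients for which equality holds in \eqref{rate} for all $r\in(0,1)$. It satisfies $h(f)\le e^{-1/\gamma}<1$.

In particular, $\mathcal W_m$ meets $R^0$ if and only if $\gamma=0$.
\end{Theorem}

\subsubsection{Fabry series in Gonchar's class}

\begin{Theorem}\label{T2}
Let $\omega:\NN\to[1,\infty)$ be nondecreasing and unbounded, with $\liminf\omega(n)/\log\log n=0$. There is a series $f=a_0+\sum_{k\ge1}a_kz^{n_k}$, $a_k>0$, with radius of convergence one, such that $n_{k+1}-n_k\ge\omega(n_k)$ and
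\[
\rho_n(f,r)^{1/n}\to0\quad(0<r<1),\qquad |H_n|^{1/n^2}\to0 .
\]
\end{Theorem}

\subsection{Results in specific cases}

\subsubsection{Examples}
(i) Let $m(n)$ be the least power of $2$ that is at least $\log\log (n+2)$. Then $\gamma=1$, and the best rate in $\mathcal W_m$ is $(r/e)^2$.

(ii) If $\log\log(n+2)$ is replaced by its square root, then $\gamma=0$ and $\mathcal W_m$ meets $R^0$.

(iii) For the exponents $2^k$ or $k!$ we have $\gamma=\infty$. Thus $\rho(f,r)\ge r^2$ for any coefficients giving radius one.

\subsubsection{Extension beyond the barrier when $\gamma=0$}
The diagonal Pad\'e approximant of $f$ is $\pi_n=P/Q$, where $\deg P,\deg Q\le n$, $Q\not\equiv0$ and $Qf-P=O(z^{2n+1})$.

\begin{Theorem}\label{T3}
Let $\gamma=0$. The series $f$ in Theorem \ref{T1} (ii), and hence the one in Theorem \ref{T2}, can be chosen with the following properties.

(i) There is a measurable function $F$ on $\CC$, equal to $f$ in the unit disk $\DD$, such that $t\mapsto F(te^{i\vartheta})$ is smooth on $[0,\infty)$ for almost every $\vartheta$. For these $\vartheta$ and every $T$ there is a constant $B$ with
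\begin{equation}\label{denjoy}
|\partial_t^kF(te^{i\vartheta})|\le B^{k+1}\,k!\,\log^k(k+2)\qquad(0\le t\le T,\ k\ge0).
\end{equation}

(ii) The full sequence $\pi_n$ converges to $F$ in planar measure on every bounded subset of $\CC$.

(iii) No finely holomorphic function on a fine domain $V$ meeting $\partial\DD$ agrees with $f$ on $V\cap\DD$.
\end{Theorem}

\subsubsection{Notes}
\begin{enumerate}
\item By the Denjoy--Carleman theorem, the class \eqref{denjoy} is quasianalytic. On each of these rays, $F$ is therefore the only continuation of $f$ in that class.
\item Part (iii) shows that membership in $R^0$ does not by itself give a finely holomorphic continuation; compare \cite{SI}.
\item The proof of \eqref{rate} uses divisibility. We do not prove that a gap condition alone, such as $n_{k+1}-n_k\ge\log\log n_k$, excludes $R^0$.
\end{enumerate}

\section{Proofs}

We use the following estimate of Cartan type, proved in \S\ref{AL1}.

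\begin{Lemma}\label{L1}
Let $0<a<b$ and $0<p,\lambda<1$. Let $Q\not\equiv0$ be a polynomial in $z^m$, of degree at most $K$ in $z$. Then
\[
\min_{|z|=t}|Q(z)|\ge\lambda^K\|Q\|_t
\]
for all $t\in[a,b]$ outside a set of measure at most $C(a,b,p)\,\lambda^{pm}$.
\end{Lemma}

\subsection{Proof of Theorem \ref{T1}, (i)}
As in Gonchar's uniqueness theorems \cite{Gonchar72}, we compare consecutive approximants outside the disk. The additional step is to make their denominators symmetric first.

Suppose \eqref{rate} fails; then $\gamma>0$. Choose $0<\gamma'<\gamma$ and $0<q<\lambda<e^{-1/\gamma'}$ with $\rho(f,r)<(rq)^2$. Take $\eta\in(0,1)$ small and $T>1$ close to one, so that
\[
\theta:=(rq)^2(T/r)^{2+3\eta}\lambda^{-2-2\eta}<1 .
\]
Put $K_i=\lceil(1+\eta)^i\rceil$, $k_i=\lceil\eta K_i\rceil$ and $m_i=m(k_i)$. From now on $i$ is large. Since $\log\log k_i=\log i+O(1)$, we have $m_i\ge\gamma'\log i$.

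\smallskip
{\em Symmetric approximants.} There are polynomials $P,Q$ of degree at most $K_i$ with
\[
\|Q\|_r=1,\qquad \|Qf-P\|_r\le (rq)^{2K_i}/(K_i+1).
\]
Write $f=S_i+g$, where $S_i$ consists of the terms of degree less than $k_i$. Then $g$ is a series in $z^{m_i}$, and $Qf-P=Qg-(P-QS_i)$.

For $0\le a<m_i$, let $\mathcal P_a$ be the projection that keeps the exponents congruent to $a$ modulo $m_i$. It is an average of rotations with unimodular weights, so it does not increase $\|\cdot\|_r$. It commutes with multiplication by $g$. Since $Q$ has at most $K_i+1$ terms, $\|\mathcal P_aQ\|_r\ge1/(K_i+1)$ for some $a$.

Apply this $\mathcal P_a$ to $Qg-(P-QS_i)$, divide by $z^a$, and normalize. We obtain polynomials $Q_i,\tilde P_i$ in $z^{m_i}$ such that, with $P_i=\tilde P_i+Q_iS_i$,
\begin{equation}\label{sym}
\begin{gathered}
\deg Q_i\le K_i,\qquad \deg P_i\le K_i+k_i,\\
\|Q_i\|_r=1,\qquad\|Q_if-P_i\|_r\le(rq)^{2K_i}.
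\end{gathered}
\end{equation}
Let $R_i=P_i/Q_i=S_i+\tilde P_i/Q_i$.

\smallskip
{\em Convergence on a larger circle.} The polynomial $W_i=Q_iP_{i+1}-Q_{i+1}P_i$ has degree at most $(2+3\eta)K_i$. By \eqref{sym}, $\|W_i\|_r\le2(rq)^{2K_i}$. Hence
\[
\|W_i\|_T\le2(rq)^{2K_i}(T/r)^{(2+3\eta)K_i}.
\]
Choose $p<1$ with $p\gamma'\log(1/\lambda)>1$. Then $\sum_i\lambda^{pm_i}<\infty$. By Lemma \ref{L1} and the Borel--Cantelli lemma, there is a $t\in(1,T)$ such that, for all large $i$,
\[
\min_{|z|=t}|Q_i|\ge\lambda^{K_i}M_i,\qquad M_i:=\|Q_i\|_t\ge1 .
\]
Since $K_i+K_{i+1}\le(2+2\eta)K_i$, we get
\begin{equation}\label{diff}
\|R_{i+1}-R_i\|_t\le\frac{2\theta^{K_i}}{M_iM_{i+1}}\le\frac{2\theta^{K_i}}{M_i}.
\end{equation}
Thus $R_i$ converges uniformly on $|z|=t$ to a function $G$.

Fix $n\ge1$. The Fourier coefficient of index $-n$ of $R_i$ on this circle vanishes unless $m_i\mid n$, so it vanishes for large $i$. Therefore $G$ has no negative Fourier coefficients. It extends continuously to $|z|\le t$ and holomorphically to $|z|<t$.

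\smallskip
{\em Identification of the limit.} The positive numbers $b_i=\theta^{K_i/2}/M_i$ tend to zero. So there are infinitely many $i$ with $b_j\le b_i$ for all $j\ge i$. For these $i$, \eqref{diff} gives
\[
\|Q_iG-P_i\|_t\le2M_i\sum_{j\ge i}b_j\theta^{K_j/2}\le2\theta^{K_i/2}\sum_{j\ge i}\theta^{K_j/2}=O(\theta^{K_i}).
\]
By the maximum principle, \eqref{sym} and $(rq)^2<\theta$, it follows that $\|Q_i(G-f)\|_r=O(\theta^{K_i})$.

Let $\mathfrak M$ denote the geometric mean of the modulus on $|z|=r$. Each factor $z^{m_i}-\zeta$ of $Q_i$ has $\mathfrak M=\max(r^{m_i},|\zeta|)$, which is at least half its maximum on that circle. Hence $\mathfrak M(Q_i)\ge2^{-K_i/m_i}$, and
\[
\mathfrak M(G-f)=O\big(2^{K_i/m_i}\theta^{K_i}\big)\to0
\]
along our subsequence. So $G=f$ near the origin, and $f$ has radius of convergence at least $t>1$. This is a contradiction. \qed

\subsection{The building block}
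Let $0<\alpha\le1/4$, $\xi_0=1$ and $\xi_k\in\{0,1\}$ for $k\ge1$. Define
\[
E(w)=\sum_{l\ge0}e_lw^l,\qquad
e_l=\frac1{\Gamma(1+\alpha l)}\sum_{k=0}^l\xi_k\alpha^k\binom lk .
\]
If $\xi_k=0$ for $k\ge1$, this is Mittag-Leffler's function, familiar from summation theory \cite{Hardy}. The other $\xi_k$ serve only to obtain the exact constant in Theorem \ref{T1}. Since $\Gamma(1+x)\ge\max\{1/2,(x/e)^x\}$ for $x>0$, we have, for $l\ge1$,
\begin{equation}\label{coef}
\frac1{\Gamma(1+\alpha l)}\le e_l\le\min\Big\{2\Big(\frac54\Big)^l,\ \Big(\frac{e^2}{\alpha l}\Big)^{\alpha l}\Big\}.
\end{equation}
So $E$ is entire. Moreover, $E$ and its partial sums are bounded by $3$ for $|w|\le1/8$.

\begin{Lemma}\label{L2}
Let $d\ge1$ and $x_d=d^{-\alpha}$. There are a complex measure $\mu$, and functions $x$ and $\tau\ge1$ on its underlying space, such that $e_l=\int x^l\,d\mu$ for all $l\ge0$ and
\[
|x|\le2,\qquad|\arg x|\le6\alpha,\qquad|x-x_d|\le6\alpha x_d\tau,\qquad\int\tau^{2d}\,d|\mu|\le4e^d .
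\]
\end{Lemma}

\begin{proof}
Let $s$ run over the Hankel contour formed by the circle $|s|=d$ and the two sides of $(-\infty,-d]$. Let $u$ run over the unit circle. Put
\[
x=s^{-\alpha}(1+2\alpha u),\qquad\tau=\frac{|s|}d,\qquad
d\mu=\frac{e^s\,ds}{2\pi is}\cdot\sum_{k\ge0}\frac{\xi_k}{(2u)^{k}}\,\frac{du}{2\pi iu}.
\]
Hankel's formula for $1/\Gamma$ and the binomial theorem give $\int x^ld\mu=e_l$. The bounds on $|x|$ and $\arg x$ are immediate. Since $|e^{-\zeta}-1|\le|\zeta|$ for $\operatorname{Re}\zeta\ge0$,
\[
|x/x_d-1|\le\alpha|\log(s/d)|+2\alpha\le\alpha(\log\tau+\pi+2)\le6\alpha\tau .
\]
Finally, the sum over $k$ is bounded by $2$, and $\tau^2e^{-\tau/2}\le e$. Therefore
\[
\int\tau^{2d}\,d|\mu|\le2\Big(e^d+\frac1\pi\int_1^\infty\tau^{2d}e^{-d\tau}\,d\tau\Big)\le4e^d .\qedhere
\]
\end{proof}

The next lemma uses products of singular values of a Hankel operator, a method due to Parfenov \cite{Parfenov}. The facts we need about these operators are in \S\ref{AH}.

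\begin{Lemma}\label{L3}
There is an absolute constant $C\ge3$ with the following property. For each $\alpha$, the $\xi_k$ can be chosen so that
\[
\rho_d(E,\varrho/2)\le C^{\kappa d+1}(\alpha\varrho)^{(2-1/\kappa)d-2}
\qquad(0<\varrho\le\tfrac14,\ \kappa\ge2,\ d\ge0).
\]
\end{Lemma}

\begin{proof}
Let $\sigma_0\ge\sigma_1\ge\cdots$ be the singular values of $\mathsf H=(e_{i+j}\varrho^{i+j})_{i,j\ge0}$. Put $\Pi_d=\sigma_0\cdots\sigma_{d-1}=\|\wedge^d\mathsf H\|$. We show that, for a suitable choice of the $\xi_k$ and an absolute constant $C_1\ge1$,
\begin{equation}\label{two}
C_1^{-d^2}\le\frac{\Pi_d}{(\alpha\varrho x_d)^{d(d-1)}}\le C_1^{d^2}\qquad(d\ge1).
\end{equation}

{\em Upper bound.} Let $v(x)=((\varrho x)^i)_{i\ge0}\in\ell^2$. By Lemma \ref{L2}, $\mathsf H=\int v(x)v(x)^{\mathsf T}d\mu$. Take $d$ copies $(x^{(i)},\tau_i)$ of $(x,\tau)$. Andr\'eief's identity gives
\[
\Pi_d\le\frac1{d!}\int\|v(x^{(1)})\wedge\cdots\wedge v(x^{(d)})\|^2\,d|\mu|^{\otimes d}.
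\]
Let $y_i=\varrho x^{(i)}$, so that $|y_i|\le1/2$. The integrand is the Cauchy determinant
\[
\det\Big(\frac1{1-y_i\bar y_j}\Big)=\frac{\prod_{i<j}|y_i-y_j|^2}{\prod_{i,j}(1-y_i\bar y_j)}.
\]
Since $|y_i-y_j|\le12\alpha\varrho x_d\tau_i\tau_j$, we obtain
\[
\Pi_d\le(4/3)^{d^2}(12\alpha\varrho x_d)^{d(d-1)}(4e^d)^d .
\]

{\em Lower bound.} Let $D_d=\det(e_{i+j})_{0\le i,j<d}$, so that $D_1=1$. Put $\xi_k=0$ for odd $k$, and choose $\xi_2,\xi_4,\dots$ in turn. In $D_{i+1}$, the number $\xi_{2i}$ occurs only in the corner entry $e_{2i}$, whose cofactor is $D_i$. So one of its two values gives
\[
|D_{i+1}|\ge\frac{\alpha^{2i}}{2\,\Gamma(1+2\alpha i)}\,|D_i| .
\]
Since $\Gamma(1+x)\le\max(1,x)^x$, we have $\Gamma(1+2\alpha i)\le(2d)^{2\alpha i}$ for $i<d$. Hence
\[
|D_d|\ge2^{-d}(\alpha x_d/2)^{d(d-1)}.
\]
The number $\varrho^{d(d-1)}D_d$ is a minor of $\mathsf H$ of order $d$, so its modulus is at most $\Pi_d$. This proves \eqref{two}.

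{\em Conclusion.} Let $d\ge2$ and $k=\lceil d/\kappa\rceil$, so that $1\le k<d$. By \eqref{two} and $x_d\le x_{d-k}\le1$,
\[
\sigma_d^{\,k}\le\Pi_d/\Pi_{d-k}\le C_1^{2d^2}(\alpha\varrho)^{k(2d-k-1)}.
\]
Thus $\sigma_d\le C_1^{2\kappa d}(\alpha\varrho)^{(2-1/\kappa)d-2}$, and the lemma follows from \eqref{aak}. For $d\le1$, the approximant $0$ suffices.
\end{proof}

We also need approximants that are controlled outside the disk.

\begin{Lemma}\label{L4}
There are rational functions $A_d$, $d\ge0$, of degree at most $d$ and without poles in $\DD$, with the following property. If $66\alpha\le\delta\le1$, then
\[
|E(w)|\le\frac{44}\delta,\qquad|E(w)-A_d(w)|\le\frac{44}\delta\Big(\frac{66\alpha}\delta\Big)^d
\]
on the set $\Omega_\delta=\{|w|\le1/4\}\cup\{\delta\le|\arg w|\le\pi\}$.
\end{Lemma}

\begin{proof}
Let $d\ge1$ and take $\mu$ from Lemma \ref{L2}. For $w\in\Omega_\delta$, either $|xw|\le1/2$, or $xw$ makes an angle of at least $\delta/2$ with the positive axis. In both cases
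\[
|1-xw|\ge\tfrac\delta4\max(1,|xw|),
\]
and the same holds with $x_d$ in place of $x$. The identity $E(w)=\int(1-xw)^{-1}d\mu$ holds near zero, so it holds on $\Omega_\delta$ by analytic continuation. With $d=1$ it gives $|E|\le16e/\delta\le44/\delta$.

Put $A_0=0$ and
\[
A_d(w)=\sum_{k<d}\frac{w^k}{(1-x_dw)^{k+1}}\int(x-x_d)^k\,d\mu .
\]
Summing the geometric progression, we get
\[
E(w)-A_d(w)=\int\Big(\frac{(x-x_d)w}{1-x_dw}\Big)^d\frac{d\mu}{1-xw}.
\]
The modulus of the right side is at most $(4/\delta)(24\alpha/\delta)^d\cdot4e^d$, and $24e<66$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}, (ii)}\label{constr}

{\em The parameters.} Choose $N_j\uparrow\infty$ with $m(N_j)/\log\log N_j\to\gamma$. We now put
\[
m_j=m(N_j),\qquad\alpha_j=\frac{m_j^2}{\log N_j},\qquad\epsilon_j=e^{-1/\alpha_j}.
\]
Since $\gamma<\infty$,
\begin{equation}\label{alpha}
\alpha_j^{1/m_j}\to e^{-1/\gamma}<1 .
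\end{equation}
In particular, $\alpha_j\to0$ and $m_j=O(\log(1/\alpha_j))$. Passing to a subsequence, we arrange that, for all $j\ge1$,
\begin{equation}\label{par}
m_j\ge4j^2,\qquad66\alpha_j\le j^{-2},\qquad\sqrt{N_j}\ge e^2\log N_j,\qquad\epsilon_{j+1}\le e^{-m_jN_j}.
\end{equation}
If $\gamma=0$, we also arrange that
\begin{equation}\label{par0}
\log(1/\alpha_j)\ge j^2m_j .
\end{equation}
Since $\epsilon_j\ge1/N_j$, \eqref{par} implies $\epsilon_{j+1}\le\epsilon_j/2$.

\smallskip
{\em The series.} Let $E_j$ be the function of Lemma \ref{L3} with $\alpha=\alpha_j$. Let $p_j(z)$ be the Taylor polynomial of order $N_j$ of $E_j(z^{m_j})$. Define
\begin{equation}\label{deff}
f=\sum_{j\ge1}\epsilon_jp_j,\qquad F_j=\sum_{i\le j}\epsilon_ip_i .
\end{equation}
Fix $r<1$. For large $j$ we have $r^{m_j}\le1/8$, and so $\|p_j\|_r\le3$. Hence the series converges locally uniformly in $\DD$, and for large $j$,
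\begin{equation}\label{rest}
\|f-F_j\|_r\le6e^{-m_jN_j}.
\end{equation}

Every exponent $n\ge1$ of $p_j$ is a multiple of $m(N_j)$ and is at most $N_j$. It is therefore a multiple of $m(n)$. All coefficients are nonnegative. Let $n=m_j\lfloor1/\alpha_j\rfloor$, which is at most $N_j$. Since $\Gamma\le1$ on $[1,2]$, \eqref{coef} shows that $z^n$ has coefficient at least $1$ in $p_j$. Hence $c_n\ge\epsilon_j$, and $\epsilon_j^{1/n}\to1$. So the radius of convergence is one, and $f\in\mathcal W_m$.

If $m_jl>N_j$, then $\alpha_jl/e^2\ge\sqrt{N_j}$ by \eqref{par}. By \eqref{coef}, the $l$th coefficient of $E_j$ is then at most $e^{-m_j^2l/2}$. Therefore
\begin{equation}\label{trunc}
|E_j(z^{m_j})-p_j(z)|\le\sum_{n>N_j}e^{-m_jn/4}\le e^{-m_jN_j/4}\qquad(|z|\le e^{m_j/4}).
\end{equation}

\smallskip
{\em The rate.} For large $n$, define $j=j(n)$ and $d=d(n)$ by
\begin{equation}\label{jd}
jN_{j-1}\le n<(j+1)N_j,\qquad d=\Big\lfloor\frac{n-N_{j-1}}{m_j}\Big\rfloor .
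\end{equation}
Then $j\to\infty$, and $(1-1/j)n/m_j-1\le d\le n/m_j$. By \eqref{rest} and \eqref{trunc},
\begin{equation}\label{reduce}
\|f-F_{j-1}-\epsilon_jE_j(z^{m_j})\|_r\le7e^{-m_jN_j/4}\le7e^{-(j-1)n}.
\end{equation}
If $A$ is rational of degree at most $d$, then $F_{j-1}+\epsilon_jA(z^{m_j})$ has degree at most $n$.

Apply Lemma \ref{L3} with $\varrho=2r^{m_j}$ and $\kappa=j$, and write $\beta_j=2\alpha_jr^{m_j}$. Since $jd\le n/j$, we get
\[
\rho_n(f,r)\le7e^{-(j-1)n}+C\epsilon_j\beta_j^{-4}\Big(C^{1/j}\beta_j^{(2-3/j)/m_j}\Big)^n .
\]
Here $\beta_j^{-4}$ is bounded by a fixed power of $1/\alpha_j$, so $\epsilon_j\beta_j^{-4}\to0$. By \eqref{alpha}, $\beta_j^{1/m_j}\to re^{-1/\gamma}$. Thus $\rho(f,r)\le r^2e^{-2/\gamma}$, and part (i) gives equality. The bound on $h(f)$ follows from \eqref{hank}. \qed

\subsection{Proof of Theorem \ref{T2}}
Let $m(n)$ be the least power of $2$ that is at least $\omega(n)$. Then Assumption \ref{A1} holds. Since $m\le2\omega$, we have $\gamma=0$. The series of Theorem \ref{T1} (ii) has all the required properties. \qed

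\subsection{Proof of Theorem \ref{T3}}
We keep the notation of \S\ref{constr}, including \eqref{par0}. Call $\vartheta$ {\em good} if $\operatorname{dist}(m_j\vartheta,2\pi\ZZ)\ge2j^{-2}$ for all large $j$. By the Borel--Cantelli lemma, almost every $\vartheta$ is good. Let $F$ be the sum of the series $\sum\epsilon_jp_j$ where it converges, and $0$ elsewhere.

\smallskip
(i) Since $f$ is holomorphic in $\DD$, it suffices to consider $z=te^{i\vartheta}$ with $\vartheta$ good and $1/2\le t\le T$. For large $j$, the map $\zeta\mapsto\zeta^{m_j}$ sends the disk of radius $1/(4j^2m_j)$ about $z$ into $\Omega_{\delta}$, with $\delta=j^{-2}$. By Lemma \ref{L4} and \eqref{trunc}, $|p_j|\le45j^2$ on this disk. Put $X_j=1/\alpha_j$. Cauchy's estimate and \eqref{par0} give
\[
\epsilon_j|p_j^{(k)}(z)|\le45j^2\,k!\,e^{-X_j}(4\log X_j)^k .
\]
For $X\ge e$ we have
\[
e^{-X/2}\log^kX\le(2\log(k+2))^k .
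\]
This is clear if $X\le(k+2)^2$. Otherwise $k\log\log X\le\sqrt X\log\log X\le X/2$, and the left side is at most one.

Since $\sum j^2e^{-X_j/2}<\infty$, the series and all its derivatives converge uniformly on the segment, and the tail satisfies \eqref{denjoy}. The finitely many remaining terms are polynomials.

\smallskip
(ii) Let $j,d$ be as in \eqref{jd}. Let $A_{j,d}$ be the approximant to $E_j$ given by Lemma \ref{L4}, and put
\[
R_n(z)=F_{j-1}(z)+\epsilon_jA_{j,d}(z^{m_j}).
\]
This function has degree at most $n$. On a good ray, $|A_{j,d}(z^{m_j})|\le88j^2$ for large $j$. Hence $R_n\to F$ almost everywhere.

Fix $r<1<T$ and let $\delta_n=\|f-R_n\|_r$. By \eqref{reduce} and Lemma \ref{L4} with $\delta=1$, for large $n$,
\[
\delta_n\le7e^{-(j-1)n}+44\epsilon_j(66\alpha_j)^{n/(2m_j)-1}.
\]
Since $\epsilon_j\le\alpha_j$ and $\alpha_j^{1/m_j}\to0$, we have $\delta_n^{1/n}\to0$.

It remains to compare $R_n$ with $\pi_n$. This is the argument of Nuttall, Pommerenke and Gonchar \cite{Nuttall}, \cite{Pommerenke}, \cite{Gonchar73}. Write $\pi_n=P/Q$ and $R_n=P^*/Q^*$, with $\|Q\|_r=\|Q^*\|_r=1$. The polynomial
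\[
W=Q^*P-QP^*=QQ^*(f-R_n)-Q^*(Qf-P)
\]
has degree at most $2n$, and the last term is $O(z^{2n+1})$. So $W$ is a Taylor polynomial of $QQ^*(f-R_n)$, and
\[
\|W\|_T\le(2n+1)\delta_n(T/r)^{2n}.
\]
Fix $\lambda\in(0,1)$. Apply Lemma \ref{L1} to $Q$ and $Q^*$, with $m=1$ and $p=1/2$. For $t\in[r,T]$ outside a set of measure $O(\sqrt\lambda)$, uniformly in $n$, we get
\[
\|\pi_n-R_n\|_t\le(2n+1)\delta_n\Big(\frac T{r\lambda}\Big)^{2n}\to0 .
\]
Since $\lambda$ and $r$ can be taken arbitrarily small, $\pi_n-R_n\to0$ in measure on $|z|\le T$.

\smallskip
(iii) Suppose that $g$ is such a function, and let $z_0\in V\cap\partial\DD$. By \S\ref{AF}, $V$ contains a small circle centered at $z_0$. This circle contains a point $z_1$ for which $z_1^{m_i}$ is real and greater than one, for some $i$.

For $j\ge i$ we have $m_i\mid m_j$, so all terms of $p_j(z_1)$ are nonnegative. Hence
\[
\epsilon_jp_j(z_1)\ge\epsilon_j|z_1|^{m_j\lfloor1/\alpha_j\rfloor}\to\infty .
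\]
Choose $j_0$ so that $|g(z_1)-F_j(z_1)|\ge1$ for $j\ge j_0$. Following a standard device for graphs of gap series (see \cite{LMP}), put
\[
U(z,w)=\sum_{j\ge j_0}\frac{\log|w-F_j(z)|}{j^2N_j}.
\]
By \eqref{coef}, the $j$th term is bounded above by $O(j^{-2})$ on compact sets. Also $U(z_1,g(z_1))\ge0$. Thus $U$ is plurisubharmonic in $\CC^2$.

By \eqref{rest} and $m_j\ge4j^2$, we have $U(z,f(z))=-\infty$ in $\DD$. So $U(z,g(z))=-\infty$ on $V\cap\DD$. This set contains an arc, so it is not polar. By \S\ref{AF}, $U(z,g(z))=-\infty$ on all of $V$, which is false at $z_1$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{L1}}\label{AL1}
We may assume that $Q$ is not constant. Write $Q=c\prod_{\nu=1}^d(z^m-\zeta_\nu^m)$, where $1\le d\le K/m$, and put $t_\nu=|\zeta_\nu|$. Then
\[
\frac{\min_{|z|=t}|Q|}{\|Q\|_t}\ge\prod_\nu\frac{|t^m-t_\nu^m|}{t^m+t_\nu^m}\ge\prod_\nu\phi_\nu(t),\qquad\phi_\nu(t)=\frac{|t-t_\nu|}{t+t_\nu}.
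\]
Since $1/\phi_\nu\le1+2b/|t-t_\nu|$ on $[a,b]$, we have $\int_a^b\phi_\nu^{-p}dt\le C(a,b,p)$. If $\prod\phi_\nu(t)<\lambda^K$, the inequality of the arithmetic and geometric means gives
\[
\frac1d\sum_\nu\phi_\nu(t)^{-p}>\lambda^{-pK/d}\ge\lambda^{-pm}.
\]
Chebyshev's inequality completes the proof. \qed

\subsection{Notes about Hankel operators}\label{AH}
For the following, see \cite{Peller}. Let $g=\sum g_lw^l$ be holomorphic near $|w|\le\varrho$. Let $\sigma_0\ge\sigma_1\ge\cdots$ be the singular values of the compact operator $\mathsf H=(g_{i+j}\varrho^{i+j})_{i,j\ge0}$ on $\ell^2$.
\begin{enumerate}
\item By the Adamyan--Arov--Krein theorem \cite{AAK}, there is a Hankel operator $(b_{i+j})$ of rank at most $d$ at distance $\sigma_d$ from $\mathsf H$. By Kronecker's theorem, $\sum b_l(w/\varrho)^l$ is rational of degree at most $d$. Since $|g_l\varrho^l-b_l|\le\sigma_d$ for all $l$,
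\begin{equation}\label{aak}
\rho_d(g,\varrho/2)\le2\sigma_d .
\end{equation}
\item We have $\|\mathsf H\|\le\|g\|_\varrho$. The operator attached to a rational function of degree at most $d$ has rank at most $d+1$. Hence $\sigma_{d+1}\le\rho_d(g,\varrho)$. The leading minor of order $n$ gives $\varrho^{n(n-1)}|H_n|\le\sigma_0\cdots\sigma_{n-1}$, and therefore
\begin{equation}\label{hank}
h(g)\le\varrho^{-1}\rho(g,\varrho)^{1/2}.
\end{equation}
\end{enumerate}

\subsection{Notes about the fine topology}\label{AF}
The fine topology is the weakest one in which all subharmonic functions are continuous. A function on a finely open set is finely holomorphic if each point has a compact fine neighborhood on which the function is a uniform limit of rational functions. The following facts are used only in Theorem \ref{T3} (iii); see \cite{Fuglede} and \cite{EEW}.
\begin{enumerate}
\item Every fine neighborhood of a point contains arbitrarily small circles centered at that point.
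\item Let $g$ be finely holomorphic on a fine domain $V$, and let $U$ be plurisubharmonic in $\CC^2$. Then $U(z,g(z))$ is either identically $-\infty$ or finely subharmonic on $V$. In the second case it equals $-\infty$ only on a polar set.
\end{enumerate}

\end{document}
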